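\documentclass[amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Supersymmetry in the half-oscillator with an arbitrary regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We determine every limit that can be reached by regularizing a one-dimensional superpotential at a boundary or an isolated singularity. For the SUSY half-oscillator the limits form an infinite-dimensional family, and supersymmetry can be broken in the limit although each regularized model has a normalizable zero mode. We give a necessary and sufficient condition for it to remain unbroken, and matching upper and lower bounds on the error made by an arbitrary wall.

\end{abstract}

\maketitle

Early studies of quantum mechanical models with singular potentials or boundaries found supersymmetry to be broken \cite{jevicki,roy}. Das and Pernice \cite{das} traced this to regularizations that are not supersymmetric, and proposed to regularize the superpotential. For the half-oscillator they tried two walls, found the same unbroken limit, and concluded that the choice of supersymmetric regularization does not matter. When Gangopadhyaya and Mallow \cite{asim} disputed the existence of the zero mode, they replied \cite{comment} by showing that zero energy solves the matching condition for a step wall of any height.

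Later work has approached the problem through self-adjoint extensions \cite{falomir,hashimi}. In particular, Falomir and Pisani \cite{falomir} showed that exactly two extensions of the half-oscillator realize the full supersymmetry algebra, one with a zero mode and one without. A step wall is also an infinite mass limit of a Dirac operator, and for planar domains its resolvent converges in norm with an error ${\cal O}(c^{-1/2})$, where $c$ is the height of the step \cite{barbaroux}. These results do not say what a general regularization converges to. We answer this question here for an arbitrary superpotential. We find all the limits on the half-line (I), decide in which of them supersymmetry is unbroken (II), obtain the exact rate of convergence for any wall (III), and find all the limits for a singularity on the full line (IV).

Our tools come from Krein's theory of strings and its continuity theorem \cite{kac,kasahara}. Each partner Hamiltonian is also equivalent to the generator of a diffusion. In that setting, criteria for convergence to a diffusion are known \cite{freidlin}, as are particular unusual limits, such as a membrane produced by a logarithmically strong drift \cite{mandrekar} and a non-Markovian boundary produced by squeezing a segment to a point \cite{gawedzki}. These are the closest precedents that we know for the limits found below.

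Let us recall the model. A superpotential $W$ defines the supercharge and the partner Hamiltonians through
\begin{equation}
Q=\begin{pmatrix}0&\frac{d}{dx}+W\\-\frac{d}{dx}+W&0\end{pmatrix},\qquad
\frac12Q^2=\begin{pmatrix}H_+&0\\0&H_-\end{pmatrix},\qquad V_\pm=\frac12(W^2\pm W').
\end{equation}
The half-oscillator has $W=-\omega x$ for $x>0$. With a wall on $x<0$, the levels of $H_+$ are determined by
\begin{equation}
F(\epsilon)=G(\epsilon),\qquad
F(\epsilon)=-2\sqrt\omega\;\frac{\Gamma(\frac12-\frac{\epsilon}{2\omega})}{\Gamma(-\frac{\epsilon}{2\omega})},\label{match}
\end{equation}
where $G$ depends on the wall. The step $W=c$ has $G=\sqrt{c^2-2\epsilon}-c$, and its levels tend to $2j\omega$, $j=0,1,\dots$ \cite{das,comment}. Consider, however,
\begin{equation}
W(x)=-\omega x\,\theta(x)-c\,\theta(-x)\theta(x+d)+c\,\theta(-x-d),\qquad d=\gamma\,\frac{\ln c}{c},\quad\gamma>0.\label{example}
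\end{equation}
This also tends to $+\infty$ at every $x<0$ as $c\to\infty$, and it has a normalizable zero mode for every $c>1$. Nevertheless, we will see that for $\gamma>\frac12$ its limit has the levels $(2j+1)\omega$ and no zero mode. The existence of a zero mode at each value of the regulator, therefore, does not settle the question.

Let us now set up the general problem. Let $W$ be real and locally integrable on $(0,\infty)$, with no condition at the origin. By a \emph{regularization} we mean any sequence of real, locally integrable $W_n$ on the full line such that $\int_a^b|W_n-W|\to0$ whenever $0<a<b<\infty$. We say that it \emph{converges to} $R(k)$ if
\begin{equation}
\langle f,(Q_n-ik)^{-1}g\rangle\to\langle f,R(k)g\rangle\label{conv}
\end{equation}
for all $k>0$ and all square integrable $f,g$ vanishing on $x<0$. The diagonal blocks of $(Q-ik)^{-1}$ are $ik(2H_\pm+k^2)^{-1}$, so this includes the convergence of both Green's functions at energy $\epsilon=-k^2/2$. As $k\to0$, the operator $-ik(Q-ik)^{-1}$ tends to the projection on the zero modes. Accordingly, we call supersymmetry \emph{broken in the limit} if $-ikR(k)\to0$ weakly, and unbroken otherwise.

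We will use the following facts of Weyl theory \cite{weidmann,eckhardt}. For nonreal $z$, the equation $Q\Psi=z\Psi$ has, up to a factor, exactly one solution $\Psi_l$ that is square integrable near $-\infty$ and one solution $\Psi_r$ that is square integrable near $+\infty$. No boundary conditions are needed there. At any point, the ratio of the lower to the upper component of $\Psi_l$ is a Herglotz function of $z$. At a finite end point, either all solutions are square integrable for all $z$, or there is exactly one such solution for each nonreal $z$ and no boundary condition is needed.

Let $\rho$ be a positive solution of $\rho'=2W\rho$, with $\rho(0)=1$ if $W$ is integrable at the origin. Thus $\Psi_0=(\rho^{1/2},0)^T$ is the formal zero mode. For $W_n$ we normalize by $\rho_n(1)=\rho(1)$. Writing $\Psi=(\rho^{1/2}u,\,i\rho^{-1/2}w)^T$ turns $Q\Psi=ik\Psi$ into the real system
\begin{equation}
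u'=kw/\rho,\qquad w'=k\rho u.\label{system}
\end{equation}
Its real solutions satisfy $(uw)'=k|\Psi|^2$ and $2|uw|\le|\Psi|^2$. For a superpotential on the full line, let us define
\begin{equation}
\eta(x,k)=\frac{w_l}{u_l}=\frac{k}{u_l^2}\int_{-\infty}^x|\Psi_l|^2>0,\qquad
\zeta(x,k)=-\frac{w_r}{u_r}=\frac{k}{u_r^2}\int_x^\infty|\Psi_r|^2>0.\label{eta}
\end{equation}
In (\ref{match}), we have $F=-k\zeta(0,k)$ and $G=k\eta(0,k)$. By variation of constants, the kernel of $(Q-ik)^{-1}$ is
\begin{equation}
K(x,y)=K(y,x)^T=\frac{i\,\Psi_r(x)\Psi_l(y)^T}{w_lu_r-u_lw_r},\qquad y<x.\label{kernel}
\end{equation}

We need two properties of $\eta$. First, since $Q$ anticommutes with $\sigma_3$, the Herglotz function above is odd in $z$. Its integral representation then shows that, at fixed $x$, the function $\eta$ has the form
\begin{equation}
\beta(k)=\int_{[0,\infty]}\frac{k(1+s)}{k^2+s}\,d\nu(s)\label{class}
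\end{equation}
with $\nu$ a finite nonnegative measure, the integrand being $k$ at $s=\infty$. Let ${\cal F}$ consist of all the functions (\ref{class}) together with $\beta\equiv\infty$. The integrand is continuous in $s$ and lies between $k$ and $1/k$. By Helly's theorem, ${\cal F}$ is therefore a compact metrizable space under pointwise convergence.

Second, for any $a<b$, with $C=\int_a^b\rho$ and $L=\int_a^b\rho^{-1}$,
\begin{equation}
\eta(b,k)\le kC+\frac1{kL},\qquad\frac1{\eta(b,k)}\le kL+\frac1{kC},\label{bounds}
\end{equation}
and by reflection the same holds for $\zeta(a,k)$. Estimates of this type are known \cite{kasahara,langer}, and the proof is short. From (\ref{system}),
\begin{equation}
\eta'=k\rho-k\eta^2/\rho,\label{riccati}
\end{equation}
so that $\chi=\eta-k\int_a^x\rho$ decreases. If $\chi(b)\le0$, the first bound is clear. Otherwise $0<\chi\le\eta$ on $[a,b]$, so $(1/\chi)'\ge k/\rho$ and $\chi(b)\le1/(kL)$. The second bound follows on exchanging $u\leftrightarrow w$ and $\rho\leftrightarrow1/\rho$.

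Returning to the half-line, let us define
\begin{equation}
I=\int_0^1(\rho+\rho^{-1})\,dx,
\end{equation}
which is finite for the half-oscillator. When $I<\infty$, the solutions of (\ref{system}) have limits at $x=0$ and are determined by them. For $\beta\in{\cal F}$, we then define $R_\beta(k)$ by the kernel (\ref{kernel}), with $\Psi_l$ replaced by the solution obeying the energy dependent boundary condition
\begin{equation}
w(0)=\beta(k)\,u(0).\label{bc}
\end{equation}
The operators $R_0$ and $R_\infty$ are the resolvents of the self-adjoint supercharges $Q_N$ and $Q_D$ with $w(0)=0$ and $u(0)=0$ respectively. For the half-oscillator these are the two extensions of \cite{falomir}, with levels $2j\omega$ and $(2j+1)\omega$. No other $R_\beta$ is the resolvent of a self-adjoint operator on the half-line, since (\ref{bc}) gives ${\rm Im}\langle\Psi,Q\Psi\rangle=-\beta|u(0)|^2$.

Write $\zeta_0=\zeta(0,k)$ and take $u_r(0)=1$, so that $\|\Psi_r\|^2=\zeta_0/k$ on the half-line. The initial data entering (\ref{kernel}) satisfy
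\[
\frac{(1,\beta)}{\beta+\zeta_0}-\frac{(1,0)}{\zeta_0}=-\frac{\beta}{\zeta_0(\beta+\zeta_0)}\,(1,-\zeta_0),
\]
and consequently
\begin{equation}
R_\beta=R_0-\frac ik\,\tau\,e_re_r^T,\qquad\tau=\frac{\beta}{\beta+\zeta_0},\qquad e_r=\frac{\Psi_r}{\|\Psi_r\|}.\label{rankone}
\end{equation}
This is Krein's resolvent formula for the present problem. It shows that distinct $\beta$ give distinct $R_\beta$. We can now state the first result.

\medskip
\noindent{\bf (I)} \emph{Every regularization has a convergent subsequence. If $I=\infty$, every regularization converges to the resolvent of the unique self-adjoint supercharge on the half-line. If $I<\infty$, the possible limits are exactly the $R_\beta$ with $\beta\in{\cal F}$. Given any $c_n\to+\infty$ and $\delta_n\to0^+$, each of them is reached with $W_n=c_n$ on $x\le0$ and $W_n=W$ on $x\ge\delta_n$, and with $W_n$ smooth if $W$ is smooth.}
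\medskip

To see this, note that $\rho_n\to\rho$ uniformly on compact subsets of $(0,\infty)$. By (\ref{bounds}), $\eta_n(x,k)$ and $\zeta_n(x,k)$ stay bounded away from $0$ and $\infty$ for fixed $x,k>0$. Choose a subsequence along which $\eta_n(1,\cdot)$ converges in ${\cal F}$, and normalize $u_l(1)=u_r(1)=1$. By continuous dependence in (\ref{system}), the $\Psi_{l,n}$ converge locally uniformly on $(0,\infty)$ to a solution $\Psi_l$ for $W$. By (\ref{eta}) and Fatou's lemma, it is square integrable on $(0,1)$. Likewise, every limit point of $\Psi_{r,n}$ is square integrable on $(1,\infty)$, so that $\Psi_{r,n}\to\Psi_r$. The kernels (\ref{kernel}) thus converge locally uniformly. Since $\|(Q_n-ik)^{-1}\|\le1/k$, this gives (\ref{conv}).

The solutions at $z=0$ are $(\rho^{1/2},0)^T$ and $(0,\rho^{-1/2})^T$. If $I=\infty$, they are not both square integrable at the origin. Then $\Psi_l$ is the unique square integrable solution, and all subsequences have the same limit. If $I<\infty$, the ratio $\eta(x,\cdot)=w_l/u_l$ belongs to ${\cal F}$ for each $x>0$, being the limit of $\eta_n(x,\cdot)$. So does its limit $\beta$ as $x\to0$, and the limiting kernel is that of $R_\beta$.

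It remains to reach every $\beta$. If $W_n=W$ on $x\ge\delta_n$, it suffices to arrange that $\eta_n(\delta_n,\cdot)\to\beta$, because the transfer matrix of (\ref{system}) for $W$ across $[0,\delta_n]$ tends to the identity. Suppose first that $\nu$ consists of $p$ atoms, one at $\infty$ and none at $0$. By a theorem of Stieltjes \cite{stieltjes}, familiar from the synthesis of ladder networks \cite{cauer}, there are positive constants such that
\begin{equation}
\beta(k)=kC_1+\cfrac{1}{kL_1+\cfrac{1}{kC_2+\cdots+\cfrac{1}{kC_p}}}.\label{ladder}
\end{equation}
Put $\rho_n=e^{2c_nx}$ on $x\le0$, so that $\eta_n(0,k)=(\sqrt{c_n^2+k^2}-c_n)/k\to0$. Divide $[0,\delta_n]$ into $2p-1$ layers of equal width $\Delta$. From left to right, give $\rho_n$ the constant values $C_p/\Delta,\ \Delta/L_{p-1},\dots,\Delta/L_1,\ C_1/\Delta$. As $\Delta\to0$, the transfer matrix of a layer behaves as
\begin{equation}
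\begin{pmatrix}\cosh k\Delta&\rho_n^{-1}\sinh k\Delta\\ \rho_n\sinh k\Delta&\cosh k\Delta\end{pmatrix}\to
\begin{pmatrix}1&0\\kC_j&1\end{pmatrix}\quad{\rm or}\quad\begin{pmatrix}1&kL_j\\0&1\end{pmatrix}.\label{layers}
\end{equation}
These matrices add $kC_j$ to $\eta$ and $kL_j$ to $1/\eta$ respectively, so $\eta_n(\delta_n,k)$ tends to (\ref{ladder}). Now round off the jumps of $\rho_n$ inside $[0,\delta_n]$, joining it to $e^{2c_nx}$ and to $\rho$ at the two ends. On short enough intervals this changes $\rho_n^{\pm1}$ by less than $1/n$ in $L^1$, which does not affect the limit. Then $W_n=\rho_n'/2\rho_n$ has the required properties. The functions (\ref{ladder}) are dense in ${\cal F}$, so a diagonal sequence reaches any $\beta$. This proves (I).

Let us next ask in which limits the zero mode survives. For a given regularization, define
\begin{equation}
M=\inf\Big\{\liminf_{n\to\infty}\int_{a_n}^1\rho_n\ :\ a_n<1,\ \int_{a_n}^1\rho_n^{-1}\to\infty\Big\}-\int_0^1\rho,\label{M}
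\end{equation}
with $M=\infty$ if there is no such sequence $a_n$. Physically, $M$ is the weight of the zero mode in the part of the wall that remains accessible from the half-line. It is obtained from $W_n$ by quadratures alone.

\medskip
\noindent{\bf (II)} \emph{Let $I$ and $\mu_0=\int_0^\infty\rho$ be finite, as they are for the half-oscillator, and let a regularization converge to $R_\beta$. Then}
\begin{equation}
\lim_{k\to0}\frac{\beta(k)}k=M,\qquad\lim_{k\to0}\,(-ik)R_\beta(k)=\frac{\Psi_0\Psi_0^T}{\mu_0+M}.\label{residue}
\end{equation}
\emph{Supersymmetry is therefore unbroken in the limit if and only if $M<\infty$. The limit is $R_0$, the one found by Das and Pernice, if and only if $M=0$.}
\medskip

Since $R_\beta$ determines $\beta$, the whole sequence $\eta_n(x,\cdot)$ converges for $x>0$. Its limit $\eta$ solves (\ref{riccati}) with $\eta(0,\cdot)=\beta$. By (\ref{class}), $\eta(x,k)/k$ increases to a limit $m_x\in[0,\infty]$ as $k$ decreases to $0$. In particular, $\beta\equiv0$ exactly when $m_0=0$. We first note that $m_1=m_0+\int_0^1\rho$. If $m_0<\infty$, then (\ref{riccati}) gives $\eta\le k(m_0+\int_0^1\rho)$ on $[0,1]$, so that its quadratic term contributes only ${\cal O}(k^3)$. If $m_0=\infty$, then $(1/\eta)'\le k/\rho$ gives $k/\eta(1,k)\le k/\beta(k)+k^2I\to0$.

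We now show that $m_1$ equals the infimum in (\ref{M}). The first bound in (\ref{bounds}), applied on $[a_n,1]$, shows that $m_1$ does not exceed it. Conversely, let $m_1<m<\infty$. If $\int_{-\infty}^1\rho_n\le m$, then $\rho_n^{-1}$ is not integrable at $-\infty$, and we choose $a_n$ with $\int_{a_n}^1\rho_n^{-1}\ge n$. Otherwise we choose $a_n$ with $\int_{a_n}^1\rho_n=m$. If $\int_{a_n}^1\rho_n^{-1}$ stayed below some $\Lambda$ along a subsequence, the second bound would give $k/\eta(1,k)\le k^2\Lambda+1/m$, and hence $m_1\ge m$. So $a_n$ is admissible in (\ref{M}), and the infimum is at most $m$. It follows that $m_0=M$.

Finally, $\Psi_r-\Psi_0$ lies in the domain of $Q_D$, and $(Q_D-ik)(\Psi_r-\Psi_0)=ik\Psi_0$. That is,
\begin{equation}
\Psi_r=Q_D(Q_D-ik)^{-1}\Psi_0.\label{weyl}
\end{equation}
Since $\rho^{-1}$ is not integrable at $+\infty$, $Q_D$ has no zero mode, and so $\Psi_r\to\Psi_0$ in norm as $k\to0$. Thus $\zeta_0/k\to\mu_0$ and $1-\tau\to\mu_0/(\mu_0+M)$. Also, $-ikR_0\to\Psi_0\Psi_0^T/\mu_0$ strongly. Substitution in (\ref{rankone}) completes the proof of (II).

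Let us apply this to the half-oscillator with walls confined to $x<0$. If $W_n\ge0$ and $W_n\to+\infty$ pointwise on $(-1,0)$, then $\rho_n\le1$ and $\rho_n\to0$ there. Taking $a_n=-1$ gives $M=0$ along every convergent subsequence. The conclusion of \cite{das,comment} thus holds for all such walls, whatever their shape.

For the wall (\ref{example}), on the other hand,
\[
\int_{-\infty}^0\rho=\frac{2c^{2\gamma}-1}{2c},\qquad\int_{-2d}^0\rho=\frac{c^{2\gamma}-1}{c},\qquad\int_{-2d}^0\rho^{-1}\le\frac1c .
\]
We use the first bound in (\ref{bounds}) with $a\to-\infty$ and the second with $a=-2d$. They give $\beta=0$ for $\gamma<\frac12$, $\beta=k$ for $\gamma=\frac12$, and $\beta=\infty$ for $\gamma>\frac12$. In the last case the zero mode collapses onto the wall and decouples, leaving the broken theory $Q_D$. Intermediate amounts of breaking also occur by (I). For example, $\beta=1/(kL)$ imposes $\psi'(0)=\psi(0)/L$ on $H_+$, and the lowest root of $F(\epsilon)=1/L$ takes every value in $(0,\omega)$ as $L>0$ varies.

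We now turn to the accuracy of a single regularized model, counting the states inside the wall as well. Let $W$ be locally integrable on the full line, let $R_0$ and $\zeta_0$ refer to its restriction to $x>0$, and define
\begin{equation}
\mu=\int_{-\infty}^0\rho,\qquad B=\sup_{x<0}\Big(\int_{-\infty}^x\rho\Big)\Big(\int_x^0\rho^{-1}\Big),\qquad
X=\max\Big(\sqrt{k\mu/\zeta_0},\ k\sqrt B\Big).
\end{equation}

\medskip
\noindent{\bf (III)} \emph{For every wall and every $k>0$,}
\begin{equation}
\tfrac13\min(1,X)\ \le\ k\,\big\|(Q-ik)^{-1}-0\oplus R_0\big\|\ \le\ 3X.\label{rate}
\end{equation}
\emph{In particular, a sequence of walls converges to $Q_N$ in this norm if and only if $\mu\to0$ and $B\to0$.}
\medskip

As in \cite{barbaroux}, we compare $Q$ with a decoupled operator. Let $Q_l$ be the supercharge on $x<0$ with $u(0)=0$, let $R_l=(Q_l-ik)^{-1}$, and let $\lambda$ be the bottom of the spectrum of $Q_l^2$. Then $\|R_l\|=(k^2+\lambda)^{-1/2}$, and we claim that
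\begin{equation}
\frac1{4B}\le\lambda\le\frac1B.\label{hardy}
\end{equation}
Muckenhoupt's theorem \cite{muckenhoupt} states that the best constant $A$ in $\int_{-\infty}^0\rho|u|^2\le A\int_{-\infty}^0\rho|u'|^2$, for $u(0)=0$, satisfies $B\le A\le4B$. If $\mu<\infty$, it is enough to test functions that are constant far to the left, and these are normalizable. So $1/A$ is the bottom of the spectrum of the upper block of $Q_l^2$. The lower block has the same nonzero spectrum and no zero mode, and (\ref{hardy}) follows.

If $\mu=\infty$, then $B=\infty$ and we must show that $\lambda=0$. When $\rho^{-1}$ is integrable on $x<0$, $Q_l$ has the zero mode $(0,\rho^{-1/2})^T$. Otherwise take $u=1$ on $[a,-1]$, and let it fall to zero, linearly in $\int\rho^{-1}dx$, over $[-1,0]$ and over an interval to the left of $a$ on which $\int\rho^{-1}=1$. As $a\to-\infty$, the integral $\int\rho|u'|^2$ stays fixed while $\int\rho|u|^2$ diverges. Hence $\lambda=0$ again.

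Let $e_l$ be the normalized restriction of $\Psi_l$ to $x<0$, with $u_l(0)>0$. Put $\eta_0=\eta(0,k)$ and $\tau=\eta_0/(\eta_0+\zeta_0)$. The argument leading to (\ref{rankone}) applies on each side, and the blocks connecting the two sides are read off from (\ref{eta}) and (\ref{kernel}). This gives
\begin{equation}
(Q-ik)^{-1}=R_l\oplus R_0+\frac ik\Big[\tau\,(e_le_l^T-e_re_r^T)+\sqrt{\tau(1-\tau)}\,(e_le_r^T+e_re_l^T)\Big].
\end{equation}
The bracket has norm $\sqrt\tau$, which is attained on the vector $\bar e_r$ supported in $x>0$. Denoting the middle member of (\ref{rate}) by ${\cal E}$, we therefore have
\begin{equation}
\sqrt\tau\le{\cal E}\le\sqrt\tau+k\|R_l\|,\qquad k\|R_l\|\le{\cal E}+\sqrt\tau\le2{\cal E}.\label{E}
\end{equation}
For $\mu<\infty$, the analogue of (\ref{weyl}) on $x<0$ gives
\begin{equation}
\eta_0=k\big\langle\Psi_0,\,Q_l^2(Q_l^2+k^2)^{-1}\Psi_0\big\rangle,\qquad\text{so that}\qquad\frac{k\mu}{1+4k^2B}\le\eta_0\le k\mu.\label{etamu}
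\end{equation}
The upper bound in (\ref{rate}) now follows from $\tau\le k\mu/\zeta_0$ and $k\|R_l\|\le2k\sqrt B$. For the lower bound, (\ref{hardy}) and (\ref{E}) give ${\cal E}\ge\min(1,k\sqrt B)/\sqrt8$, which suffices if $k\sqrt B\ge1$. If $k\sqrt B<1$, then $\eta_0\ge k\mu/5$, so we also have ${\cal E}^2\ge\tau\ge\frac16\min(1,k\mu/\zeta_0)$. This proves (III).

The step has $\mu=1/(2c)$ and $B=1/(4c^2)$, so its error is exactly of order $c^{-1/2}$. The second wall of \cite{das}, $W=-\kappa x$, has $\mu=\frac12\sqrt{\pi/\kappa}$ and $B\propto1/\kappa$, so its error is exactly of order $\kappa^{-1/4}$. Equations (\ref{weyl}) and (\ref{etamu}) also explain the linear Taylor coefficients that were at issue in \cite{asim,comment}. They give $F'(0)=2\mu_0$ and $G'(0)=-2\mu$, whence
\begin{equation}
F'(0)-G'(0)=2\int_{-\infty}^\infty\rho .
\end{equation}
The mismatch of the two slopes is twice the squared norm of the zero mode, and it vanishes for no wall.

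Let us finally consider a singularity on the full line, such as that of $W=g/x-x$ \cite{jevicki,das}. Now $W$ is locally integrable away from the origin, $W_n\to W$ in $L^1$ on compact sets not containing the origin, and (\ref{conv}) is required for all square integrable functions. We fix $\rho$ separately on the two sides.

\medskip
\noindent{\bf (IV)} \emph{Every regularization has a convergent subsequence, and every direct sum of half-line limits allowed by (I) occurs. If $I=\infty$ on either side, there are no other limits. If $I<\infty$ on both sides, the other limits are exactly the kernels (\ref{kernel}) with the solutions continued through the origin by}
\begin{equation}
\begin{pmatrix}u\\w\end{pmatrix}(0^+)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}T_h(k)\begin{pmatrix}u\\w\end{pmatrix}(0^-).\label{join}
\end{equation}
\emph{Here $t>0$ is arbitrary, and $T_h$ is the transfer matrix of $u'=k(1-h)w$, $w'=khu$ across $[0,\ell]$, for any finite $\ell\ge0$ and any measurable $h$ with values in $[0,1]$.}
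\medskip

By (I) and its mirror image, the blocks of the resolvent on the two half-lines converge along a subsequence. Normalize $\rho_n(-1)=\rho(-1)$, and put $t_n=(\rho_n(1)/\rho(1))^{1/2}$, $C_n=\int_{-1}^1\rho_n$ and $L_n=\int_{-1}^1\rho_n^{-1}$. On $x>0$ we define $u,w$ with $\rho_n/t_n^2$, which tends to $\rho$. The transfer matrix $T_n$ from $-1$ to $1$ is then ${\rm diag}(t_n,1/t_n)$ times a matrix whose diagonal entries are at least $1$ and whose off-diagonal entries are at least $kL_n$ and $kC_n$. With $u_l(-1)=u_r(1)=1$, the solutions $\Psi_{l,n}$ on $x<0$ and $\Psi_{r,n}$ on $x>0$ converge as before. The denominator of (\ref{kernel}) is
\[
\big(\zeta_n(1,k),\,1\big)\;T_n\;\big(1,\,\eta_n(-1,k)\big)^T,
\]
where $\zeta_n$ and $\eta_n$ are bounded away from zero by (\ref{bounds}). If any of $t_n$, $1/t_n$, $C_n$, $L_n$ is unbounded, this diverges for all $k$ along a subsequence, and the limit is a direct sum. By Fatou's lemma, this always happens if $I=\infty$ on either side.

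If all four are bounded, let $b_n\to0$ so slowly that $\rho_n^{\pm1}-\rho^{\pm1}$ tends to zero in $L^1(-1,-b_n)$, and likewise for $\rho_n/t_n^2$ on $(b_n,1)$. On $[-b_n,b_n]$ use $\int(\rho_n+\rho_n^{-1})dx$ as the coordinate. This brings (\ref{system}) to the form stated in (IV), with $h_n=\rho_n^2/(1+\rho_n^2)$ and bounded lengths $\ell_n$. Along a subsequence, $t_n\to t$, $\ell_n\to\ell$ and $h_n\to h$ weakly. The solutions are uniformly Lipschitz, so the Arzel\`a--Ascoli theorem allows us to pass to the limit in their integral equations. This gives (\ref{join}).

Conversely, step functions with values $0$ and $1$ are weakly dense among the allowed $h$, and for them $T_h$ is a product of the matrices (\ref{layers}). Placing the corresponding layers between $\rho$ on the left and $t^2\rho$ on the right, and taking a diagonal sequence, yields any (\ref{join}). To obtain a direct sum, put at the center a layer with $L\to\infty$ and $C\to0$. It decouples the two sides, and by (\ref{bounds}) it makes $\eta\to0$ at its right edge and $\zeta\to0$ at its left edge. The construction used for (I) then applies to each side independently. This proves (IV).

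For $W=g/x-x$ we have $\rho=|x|^{2g}e^{-x^2}$, and $I$ is finite exactly when $|g|<\frac12$. Supersymmetry is thus unbroken in the limit for every regularization if $g\ge\frac12$, and broken for every regularization if $g\le-\frac12$. For $|g|<\frac12$, as for the half-oscillator, both outcomes are reached by smooth regularizations that have a normalizable zero mode at every stage. For the half-oscillator, the outcome is decided by whether the number $M$ in (\ref{M}) is finite, and the regularizations of Das and Pernice belong to the class $M=0$.

\begin{thebibliography}{99}

\bibitem{jevicki} A. Jevicki and J. P. Rodrigues, Phys. Lett. B {\bf 146}, 55 (1984).

\bibitem{roy} P. Roy and R. Roychoudhury, Phys. Rev. D {\bf 32}, 1597 (1985).

\bibitem{das} A. Das and S. A. Pernice, Nucl. Phys. B {\bf 561}, 357 (1999), hep-th/9905135.

\bibitem{asim} A. Gangopadhyaya and J. V. Mallow, hep-th/0206133.

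\bibitem{comment} A. Das and S. Pernice, hep-th/0207112.

\bibitem{falomir} H. Falomir and P. A. G. Pisani, J. Phys. A {\bf 38}, 4665 (2005), hep-th/0501083.

\bibitem{hashimi} M. H. Al-Hashimi, M. Salman, A. Shalaby and U.-J. Wiese, arXiv:1303.2343.

\bibitem{barbaroux} J.-M. Barbaroux, H. Cornean, L. Le Treust and E. Stockmeyer, arXiv:1810.02957.

\bibitem{kac} I. S. Kac and M. G. Krein, Amer. Math. Soc. Transl. (2) {\bf 103}, 19 (1974).

\bibitem{kasahara} Y. Kasahara, Japan. J. Math. (N.S.) {\bf 1}, 67 (1975).

\bibitem{freidlin} M. I. Freidlin and A. D. Wentzell, in {\it The Dynkin Festschrift} (Birkh\"auser, Boston, 1994).

\bibitem{mandrekar} V. Mandrekar and A. Pilipenko, arXiv:1511.01043.

\bibitem{gawedzki} K. Gawedzki and P. Horvai, nlin/0309027, Appendix B.

\bibitem{weidmann} J. Weidmann, {\it Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258 (Springer, Berlin, 1987).

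\bibitem{eckhardt} J. Eckhardt, F. Gesztesy, R. Nichols and G. Teschl, J. Spectr. Theory {\bf 4}, 715 (2014).

\bibitem{langer} M. Langer, R. Pruckner and H. Woracek, arXiv:2106.07391.

\bibitem{stieltjes} T. J. Stieltjes, Ann. Fac. Sci. Toulouse {\bf 8}, J1 (1894).

\bibitem{cauer} W. Cauer, Arch. Elektrotech. {\bf 17}, 355 (1926).

\bibitem{muckenhoupt} B. Muckenhoupt, Studia Math. {\bf 44}, 31 (1972).

\end{thebibliography}

\end{document}
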